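\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\allowdisplaybreaks

\title{Input Perturbation Is Nearly Optimal for\\ Differentially Private Release of Local Nonlinear Queries}
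\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a subpolynomial factor, the error needed to answer polynomially many sensitivity-one queries under $(\eps,\delta)$-differential privacy when each query reads at most $h$ coordinates of a private weight vector. Adding noise to the input gives error $O(\sqrt h/\eps)$ for linear queries and $O(h/\eps)$ in general. We show that the second bound is essentially the best possible. There are at most $h^2$ such queries, each asking for the minimum weight of a set in a public family, on which every private mechanism has error
\[
 \frac{h}{\eps}\cdot\exp\left(-O\bigl(\sqrt{\log h\,\log\log h}\bigr)\right).
\]
This improves on the $\Omega(\sqrt h)$ bound inherited from linear queries. It continues to hold when a constant relative error is allowed, a relaxation under which counting queries need only polylogarithmic additive error.

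The proof stores private bits in a tree of blocks, where each block carries a superposition of parity checks on its children. Flipping one bit robustly requires changing $h^{1-o(1)}$ coordinates. Nevertheless, a Fisher-information argument shows that no private mechanism notices a typical flip.

As an application, releasing the weights of optimal Steiner trees with $t$ edges requires error $t^{1-o(1)}/\eps$, although $O(\sqrt t/\eps)$ suffices when the trees are public. We also show that the known relative-error guarantee for counting queries has no analogue for maxima of counting queries.
\end{abstract}

\section{Introduction}

Many statistics of a weighted network are values of optimization problems: the length of a shortest route, the cost of connecting a set of sites, or the cost of a cheapest cover. When the weights are aggregated from individuals, publishing many such values may expose those individuals. Differential privacy (DP), introduced by Dwork, McSherry, Nissim, and Smith~\cite{DMNS06}, limits this exposure. A randomized mechanism $\cM$ is $(\eps,\delta)$-DP if
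\[
 \Prb[\cM(w)\in O]\leq \exp(\eps)\cdot\Prb[\cM(w')\in O]+\delta
\]
for all events $O$ and all neighboring inputs $w,w'$. We work in the weight model of Sealfon~\cite{Sea16}. The input is a vector $w\in\R_{\geq0}^N$, the combinatorial structure is public, and $w,w'$ are neighbors if $\norm{w-w'}_1\leq1$.

The value of an optimization problem has the form
\begin{equation}\label{eq:min-query}
 F(w)=\min_{A\in\cA}w(A),\qquad\text{where } w(A)=\sum_{i\in A}w_i
\end{equation}
and $\cA$ is a public nonempty family of feasible sets. We call this a \emph{minimization query}, and a \emph{counting query} if $|\cA|=1$. More generally, a function $F$ is an \emph{$h$-local query} if it depends on at most $h$ coordinates and satisfies $|F(w)-F(w')|\leq\norm{w-w'}_1$. Given $h$-local queries $F_1,\ldots,F_k$, we want private estimates with
\begin{equation}\label{eq:accuracy}
 (1-\gamma)F_j(w)-\alpha\leq\widehat F_j\leq(1+\gamma)F_j(w)+\alpha .
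\end{equation}
We call $\gamma$ the relative error and $\alpha$ the additive error.

For counting queries, locality is a great help. If we add independent Laplace noise to all coordinates, the $h$ noise terms in a query partly cancel and leave error $O(\sqrt h/\eps)$. Reconstruction attacks show that the order $\sqrt h$ is necessary~\cite{DN03,DY08,De12}. With a constant $\gamma>0$, the PREM mechanism of Ghazi, Guzm\'an, Kamath, Knop, Kumar, Manurangsi, and Sachdeva~\cite{PREM25} reduces the additive error to a polylogarithmic quantity.

For minimization queries the cancellation disappears. The minimizer depends on the noise and seeks out the coordinates where it is negative, so input perturbation guarantees only $O(h/\eps)$. Is this loss a defect of one mechanism, or is it the price of not knowing the optimal solution?

This question is the bottleneck for private all-pairs shortest-path distances. If the paths in an $n$-vertex graph are public, the optimal error is $\widetilde\Theta(n^{1/4})$~\cite{DGUW23,BDG24}. If they depend on the private weights, the best published bound was $\widetilde O(\sqrt n)$~\cite{CGK23} until Fan, Liu, and Zou~\cite{FLZ26} obtained $n^{1/3+o(1)}$; they report that Deng found this bound independently. Tofighi Mohammadi and Ebrahimi~\cite{TE26} sharpened it to $\widetilde O(n^{1/3})$. The algorithms of~\cite{FLZ26,TE26} pay about $\sqrt s$ for the distances among $s$ sampled vertices, and about $h=n/s$ for input perturbation on paths of at most $h$ edges. Replacing the second term by $\sqrt h$ would give $n^{1/4}$. Fan, Liu, and Zou explicitly ask how much additional error is caused by the paths being private, and they extend their framework to other values of the form~\eqref{eq:min-query}, including Steiner trees. For planar distances they show that private paths do not change the exponent.

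There are reasons to hope for a general $\sqrt h$ bound. De~\cite{De12} proved linear lower bounds for nonlinear queries by packing arguments, but approximate privacy evades such arguments when there are polynomially many queries. Indeed, if all $k$ queries read the \emph{same} $h$ bits, the boosting mechanism of Dwork, Rothblum, and Vadhan~\cite{DRV10} answers them with error $\widetilde O(\sqrt h)$, however nonlinear they are. If instead each coordinate is read by only $O(h)$ queries, the Gaussian mechanism has the same error. To our knowledge, no lower bound polynomially larger than $\sqrt h$ was known for polynomially many $h$-local queries under approximate privacy.

We show that the answer is $h^{1-o(1)}$. Our hard instance lies between the two easy cases: its coordinates are arranged in levels, ranging from those read by every query to those read by at most $h$ queries.

\subsection{Our Results}

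We say that a mechanism is \emph{$(\gamma,\alpha)$-accurate} on a set of inputs if, for every input $w$ in the set and for each $j$ separately, \eqref{eq:accuracy} holds with probability at least $2/3$. This is weaker than simultaneous accuracy, so lower bounds for it are stronger. There is no restriction on running time.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $h_0$ such that the following holds for every integer $h\geq h_0$, with $\Lambda=\exp(C\sqrt{\log h\,\log\log h})$. There is a workload of at most $h^2$ minimization queries on $N\leq h^2$ coordinates, each of them $h$-local, with the following property. For all $0<\eps\leq1$, $0\leq\delta\leq\eps/\Lambda$ and $0\leq\gamma<1$, every $(\eps,\delta)$-DP mechanism that is $(\gamma,\alpha)$-accurate on $[0,1/\eps]^N$ satisfies
\[
 \alpha\geq(1-\gamma)\,\frac{h}{\Lambda\eps}.
\]
If $\eps\leq1/\Lambda$, this also holds for mechanisms defined only on integer vectors, where neighbors differ by one in a single coordinate.
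\end{theorem}

Since $\Lambda=h^{o(1)}$, input perturbation is nearly optimal. More generally, apply the theorem with $\min\{h,\lfloor\sqrt k\rfloor\}$ in place of $h$ and compare with the standard upper bounds in Proposition~\ref{prop:upper}. This shows that the worst-case error for $k$ queries that are $h$-local is
\[
 \min\{h,\sqrt k\}^{1-o(1)}/\eps,
\]
up to a factor $O(\sqrt{\log(1/\delta)})$, for $\delta>0$ in the range of the theorem. Table~\ref{tab:comparison} compares this with the earlier bounds.

\begin{table}[t]
\centering
\caption{Additive error for polynomially many $h$-local queries. Here $\eps$ is constant, $\delta$ is inverse polynomial, the input has polynomial size, and logarithmic factors are omitted from polynomial bounds.}
\label{tab:comparison}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Queries & Relative error & Upper bound & Lower bound\\
\midrule
Counting & none & $\sqrt h$ \cite{DMNS06} & $\sqrt h$ \cite{DN03,De12}\\
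Counting & constant & $\polylog h$ \cite{PREM25} & ---\\
General, previously & none & $h$ \cite{DMNS06} & $\sqrt h$ \cite{DN03,De12}\\
\textbf{General, this work} & none or constant & $h$ & $h^{1-o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Applications.}
The feasible sets in Theorem~\ref{thm:main} can be recognized by circuits of almost linear size. This lets us transfer the bound to a natural graph problem, for which private optimal solutions turn out to cost quadratically more than public ones.

\begin{corollary}[Steiner-tree values]\label{cor:steiner}
For every sufficiently large $t$, there are a graph of size polynomial in $t$ and at most $t^2$ terminal sets with the following property. For $0<\eps\leq1$ and $0\leq\delta\leq\eps/t$, let an $(\eps,\delta)$-DP mechanism estimate the minimum Steiner-tree weight of each terminal set. Suppose it is $(0,\alpha)$-accurate on those edge weights for which every terminal set has an optimal tree with at most $t$ edges. Then $\alpha\geq t^{1-o(1)}/\eps$.
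\end{corollary}

On these inputs, error $O(t\log t/\eps)$ is achievable. If the optimal trees were public, error $O(\sqrt t/\eps)$ would be.

Our second application concerns \emph{maxima} of counting queries. These are monotone and subadditive in the data, so they are natural candidates for an extension of PREM.

\begin{corollary}[Maxima of counting queries]\label{cor:xos}
Let $h,\Lambda,\eps,\delta$ be as in Theorem~\ref{thm:main}, and let $0\leq\gamma\leq1/(4\Lambda)$. There are at most $2h^2$ queries of the form $\max_{A\in\cA}w(A)$, each $h$-local, with the following property. Every $(\eps,\delta)$-DP mechanism that, on each input in $[0,1/\eps]^N$, satisfies~\eqref{eq:accuracy} for all of them simultaneously with probability at least $2/3$ has $\alpha\geq h/(4\Lambda\eps)$. If $\eps\leq1/\Lambda$, this also holds for integer inputs.
\end{corollary}

For counting queries, PREM has additive error polynomial in $1/\gamma$, $1/\eps$ and the logarithms of all other parameters. Taking $\eps=1/\Lambda$, $\gamma=1/(4\Lambda)$ and $\delta=1/h$ shows that no such bound holds for maxima of counting queries.

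\paragraph{What remains open.}
We do not determine the exponent for all-pairs distances, because our queries are not shortest-path queries. The theorem does show that a polynomial improvement of the term $h$ there must use more about paths than their number of edges. We also leave open the true size of the factor $\Lambda$, and the case of constant $\eps$ when neighbors may differ in only one coordinate.

\subsection{Technical Overview}

\subsubsection{The Construction}

Let $n=h^{1-o(1)}$. We encode $n^2$ secret signs as a random weight vector, with two goals.
\begin{itemize}
\item \emph{Margin.} Each sign is determined by $h$ coordinates, and it takes $h^{1-o(1)}$ changes among them to make it appear flipped. An accurate answer to one query therefore reveals the sign.
\item \emph{Small leakage.} Flipping a typical sign hardly changes the output distribution of any private mechanism.
\end{itemize}
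Group privacy cannot give the second property, since the first forces the two encodings far apart. The saving has to come from many signs sharing the same coordinates.

The basic form of such sharing is superposition. Take $R$ random signs, and tilt their means slightly along almost $R$ orthogonal directions, one for each stored bit. Each stored bit can then be read from a correlation of size about $\sqrt R$. Forging it takes about $\sqrt R$ changes, although flipping it moves the mean vector by only a polylogarithmic distance in $\ell_2$. With $R=h$, this is the familiar $\sqrt h$ bound for linear queries.

We take $R=h^{o(1)}$ and compound this gain over many levels. The data form an $r$-ary tree of blocks with $n$ cells each, where $r\approx\sqrt R$. The leaves hold the secrets. For each block we compute somewhat fewer than $n/r$ sparse parity checks, and the parent stores the checks of all its children in superposition. The checks form an expander, so a small set of $t$ changed cells disturbs at least $t$ checks that are stored in disjoint places. Forging these requires $rt$ changed cells in the parent. Thus one change at a leaf grows geometrically until it affects $n^{1-o(1)}$ cells of some block. A query reads the blocks on one root-to-leaf path. It asks how many cells conflict with the closest consistent assignment in which a given leaf cell is positive.

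\subsubsection{The Analysis: Main Challenges}

\paragraph{Averaging over directions.}
We measure leakage by the squared Hellinger distance between the output distributions before and after a flip, averaged over the cells of one level. A bound at the parent level controls the \emph{trace} of the Fisher information matrix with respect to the parent means. Flipping a child cell moves these means along a short segment. However, the trace bound alone says little about that segment, because the mechanism could place its whole trace in the direction of travel while the means are on it.

\paragraph{Keeping many cells in transit.}
To prevent this, the encoder declares a random fraction $p\approx1/r$ of the cells \emph{loose}. A loose cell is erased from its own block and enters the checks with a uniformly random value in $[-1,1]$. The number of loose cells at a level is then comparable to the number of all cells one level up, and their directions are nearly orthogonal. They must therefore share the trace. To flip a cell, we make it loose, slide its value from one end of the interval to the other, and restore it. The average leakage grows by only a polylogarithmic factor per level.

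\paragraph{Tolerating the loose cells.}
Loose cells spoil the checks that contain them. We choose $p$ slightly below $1/r$, so that most checks of every cell stay intact. The margin then grows by a factor $r$ per level. Balancing $r$ against the accumulated polylogarithmic losses gives the factor $\Lambda$.

\subsubsection{Comparison to Prior Work}

Queries defined through distances to well-separated databases were used by De~\cite{De12}, and Hadamard matrices appear in the reconstruction attack of Dwork and Yekhanin~\cite{DY08}. The unique-neighbor argument for sparse checks is that of Sipser and Spielman~\cite{SS96}, and protecting check bits by further check bits follows Spielman's codes~\cite{Spi96}. Bounding the information in a private output through score functions underlies fingerprinting and score attacks~\cite{BUV14,CWZ23}. Barnes, Chen, and \"Ozg\"ur~\cite{BCO20} bound the trace of the Fisher information under local privacy. Our last step, from small average Hellinger distance to poor recovery, is Assouad's argument~\cite{Ass83}. The new ingredient is an encoding through which a trace bound can be propagated level by level, so that the margins multiply while the query size only adds up.

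\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:construction} defines the encoding and the queries. Section~\ref{sec:privacy} bounds what a private mechanism can learn about the secrets. Section~\ref{sec:utility} shows that an accurate mechanism learns them and proves Theorem~\ref{thm:main}. The appendices give the existence of the checks, the applications and the upper bounds.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $\exp(1)$, and $\norm{W}$ is the spectral norm of a matrix $W$. For a sign vector $c$, we write $c^{e}$ for $c$ with coordinate $e$ negated. The notation $c\sim\mu$ means that $c$ has independent $\pm1$ coordinates with mean vector $\mu$.

\paragraph{Differential privacy.}
The following consequence of group privacy~\cite{DR14} is the only property of private mechanisms that we need.

\begin{lemma}[Group Privacy]\label{lem:group}
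Let $\cM$ be $(\eps,\delta)$-DP, and let $w,w'$ be joined by at most $1/\eps$ neighboring steps. Then $\Prb[\cM(w)\in O]\leq3\Prb[\cM(w')\in O]+3\delta/\eps$ for every event $O$.
\end{lemma}

\begin{proof}
Iterating the definition $s\leq1/\eps$ times gives the factor $\exp(s\eps)\leq3$ and an additive term of at most $s\exp(s\eps)\delta$.
\end{proof}

\paragraph{Hellinger distance and Fisher information.}
For distributions $P,Q$ on a finite set, let
\[
 \hd^2(P,Q)=\sum_o\left(\sqrt{P(o)}-\sqrt{Q(o)}\right)^2 .
\]
The function $\hd$ is a metric, $\hd^2$ is jointly convex, and
\begin{equation}\label{eq:hellinger-tv}
 \hd^2(P,Q)\leq\norm{P-Q}_1\leq2\,\hd(P,Q).
\end{equation}

\begin{lemma}[Fisher Information of a Mixture]\label{lem:fisher}
Let $K(c)$, for $c\in\{\pm1\}^{\cC}$, be distributions on a common finite set. For $\mu\in[-\frac12,\frac12]^{\cC}$ define
\[
 G_\mu=\E_{c\sim\mu}K(c),\qquad
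 J(\mu)=\sum_{o:\,G_\mu(o)>0}\frac{\nabla_\mu G_\mu(o)\,\nabla_\mu G_\mu(o)^\top}{G_\mu(o)} .
\]
Then the following hold.
\begin{enumerate}
\item[(a)] $\tr J(\mu)\leq2\,\E_{c\sim\mu}\sum_{f\in\cC}\hd^2(K(c),K(c^f))$.
\item[(b)] For every continuously differentiable curve $\mu:[-1,1]\to[-\frac12,\frac12]^{\cC}$, with $u$ uniform in $[-1,1]$,
\[
 \hd^2\bigl(G_{\mu(1)},G_{\mu(-1)}\bigr)\leq\E_u\left[\mu'(u)^\top J(\mu(u))\,\mu'(u)\right].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every $c$ has positive probability under every admissible $\mu$, so the support of $G_\mu$ does not depend on $\mu$.

For (a), fix $f$ and let $G^\pm$ be the mixture conditioned on $c_f=\pm1$. Then $\partial_fG_\mu=(G^+-G^-)/2$ and $G_\mu\geq(G^++G^-)/4$. Hence
\[
 J_{ff}(\mu)\leq\sum_o\frac{(G^+(o)-G^-(o))^2}{G^+(o)+G^-(o)}
 \leq2\,\hd^2(G^+,G^-)\leq2\,\E_{c\sim\mu}\hd^2(K(c),K(c^f)).
\]
The second step uses $(\sqrt a+\sqrt b)^2\leq2(a+b)$, and the third uses joint convexity.

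For (b), the curve $u\mapsto\sqrt{G_{\mu(u)}}$ has squared Euclidean speed $\frac14\mu'^\top J\mu'$. By the Cauchy--Schwarz inequality, its squared length is at most $2\int_{-1}^1\frac14\mu'^\top J\mu'\,du$, which is the stated expectation.
\end{proof}

\section{The Construction}\label{sec:construction}

The construction has three parts: a tree of blocks equipped with checks, a randomized encoder, and the queries. Throughout, $h$ exceeds a sufficiently large absolute constant.

Let $r=2^{\lceil\sqrt{\log h\log\log h}\,\rceil}$. Let $L$ be the largest integer with $2(L+1)r^L\leq h$, and put $n=r^L$. Let $\lambda$ be the power of two in $[\log h,2\log h)$. The remaining parameters are
\begin{equation}\label{eq:parameters}
\begin{gathered}
 D=\lambda^2,\qquad R=r^2\lambda^4,\qquad g=\frac{n}{DR},\qquad \Delta=\frac g\lambda,\\
 \theta=\frac1{r\lambda},\qquad p=\frac1{r\lambda^7},\qquad m=r\lambda^{28L+11}.
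\end{gathered}
\end{equation}
We will often use $\theta R=r\lambda^3$ and $\theta^2R=\lambda^2$.

We have $L=O(\sqrt{\log h/\log\log h})$ and $n>h/(2(L+2)r)$. Therefore $r$, $\lambda^L$ and $h/n$ are all at most $\exp(O(\sqrt{\log h\log\log h}))$. In particular, $g$, $\Delta$ and $n/m$ are positive integers, since they are powers of two that exceed one. We fix the constant $C$ in Theorem~\ref{thm:main} so that
\begin{equation}\label{eq:Lambda}
 \Lambda\geq4mh/\Delta\geq m .
\end{equation}

\subsection{Blocks, Buckets and Checks}

Consider the complete $r$-ary tree with levels $0,\ldots,L$, where the root has level $0$. Its nodes are called \emph{blocks}, and each block has $n$ \emph{cells}, indexed by $[n]$. Let $\cC_i$ be the set of cells at level $i$, and let $N_i=|\cC_i|=nr^i$. There are $n^2$ leaf cells, at most $2n^2$ cells in total, and at most $2n$ blocks. For a vector $x$ indexed by cells, $x_B$ denotes its restriction to the block $B$.

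The set $[n]$ carries two structures, one for the role of a block as a parent and one for its role as a child. First, fix a bijection between $[n]$ and $[D]\times[g]\times[R]$. The \emph{bucket} $(j,b)$ consists of the $R$ cells $(j,b,f)$ with $f\in[R]$. Second, take functions $\pi_1,\ldots,\pi_D:[n]\to[g]\times[r]$. The \emph{check} $a=(j,b,l)$ is the set
\[
 Q_a=\{e\in[n]:\pi_j(e)=(b,l)\}.
\]
For $v\in[-1,1]^n$ its value is $\chi_a(v)=\prod_{e\in Q_a}v_e$, where an empty product equals $1$. Every cell lies in exactly $D$ checks. The check $(j,b,l)$ of a block will be stored in the bucket $(j,b)$ of its parent. We write $b_j(e)$ for the first component of $\pi_j(e)$.

\begin{definition}\label{def:scattered}
A set $Z\subseteq[n]$ is \emph{scattered} if
\begin{enumerate}
\item[(S1)] for every $e\in[n]$, at most $D/4$ of the checks containing $e$ meet $Z\setminus\{e\}$;
\item[(S2)] every check contains at most $\lambda^2$ elements of $Z$; and
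\item[(S3)] every bucket contains at most $r\lambda^3/8$ elements of $Z$.
\end{enumerate}
\end{definition}

We fix the functions $\pi_j$ according to the next lemma, which is proved in Appendix~\ref{app:checks}.

\begin{lemma}\label{lem:checks}
There are functions $\pi_1,\ldots,\pi_D$ with the following properties.
\begin{enumerate}
\item[(a)] For every $T\subseteq[n]$ with $1\leq|T|\leq\Delta$, at least $\frac34D|T|$ pairs $(j,e)\in[D]\times T$ satisfy $b_j(e)\neq b_j(e')$ for all $e'\in T\setminus\{e\}$.
\item[(b)] If $Z$ contains each element of $[n]$ independently with probability at most $2p$, then $Z$ is scattered with probability at least $1-n^{-4}$.
\end{enumerate}
\end{lemma}

Let $H$ consist of $r^2$ columns of the $R\times R$ Sylvester--Hadamard matrix, indexed by $[r]\times[r]$. Its entries are $\pm1$ and $H^\top H=RI$. A non-root block $B$ has a parent $B^\uparrow$ and a position $\iota(B)\in[r]$ among its siblings. We assign the column $(\iota(B),l)$ to the check $(j,b,l)$ of $B$. The $r^2$ checks stored in one bucket thus receive distinct columns.

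Finally, every check $a$ of every non-root block $B$ has a public sign $\sigma_{B,a}\in\{\pm1\}$. These signs are chosen in Lemma~\ref{lem:complete}. Everything before that lemma holds for any choice.

\subsection{Encode: The Randomized Encoding}

Fix a continuously differentiable, $1$-Lipschitz function $\sat:\R\to[-\frac12,\frac12]$ that is the identity on $[-\frac14,\frac14]$. For $1\leq i\leq L$, define $\Phi_i:[-1,1]^{\cC_i}\to[-\frac12,\frac12]^{\cC_{i-1}}$ as follows. Its coordinate at the cell $(j,b,f)$ of a block $P$ is
\begin{equation}\label{eq:Phi}
 \Phi_i(v)_{P,(j,b,f)}
 =\sat\Biggl(\theta\sum_{B:\,B^\uparrow=P}\ \sum_{l\in[r]}
 H_{f,(\iota(B),l)}\,\sigma_{B,(j,b,l)}\,\chi_{(j,b,l)}(v_B)\Biggr).
\end{equation}
Algorithm~\ref{alg:encode} works from the leaves to the root. It outputs a \emph{record} $x$, which gives every cell a symbol in $\{-1,0,1\}$.

\begin{algorithm}[h]
\caption{$\mathsf{Encode}(c)$}
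\label{alg:encode}
\begin{algorithmic}[1]
\REQUIRE Signs $c_e\in\{\pm1\}$ for the leaf cells $e\in\cC_L$.
\ENSURE A record $x$.
\FOR{$i=L,L-1,\ldots,0$}
  \STATE Declare each cell of $\cC_i$ \emph{loose} independently with probability $p$.
  \STATE For each loose $e\in\cC_i$, set $x_e\gets0$ and draw $v_e$ uniformly from $[-1,1]$.
  \STATE For each other $e\in\cC_i$, set $x_e\gets c_e$ and $v_e\gets c_e$.
  \STATE If $i>0$, draw the signs of the next level: $(c_f)_{f\in\cC_{i-1}}\sim\Phi_i\bigl((v_e)_{e\in\cC_i}\bigr)$.
\ENDFOR
\STATE \emph{Hide} each cell $e$ independently with probability $p$, by setting $x_e\gets0$.
\RETURN $x$.
\end{algorithmic}
\end{algorithm}

We turn a record into a weight vector with two coordinates $(e,1)$ and $(e,-1)$ for each cell $e$. Thus $N\leq4n^2\leq h^2$. Put
\[
 w^x_{(e,s)}=\begin{cases}\tau&\text{if }x_e=-s,\\0&\text{otherwise,}\end{cases}
 \qquad\text{where}\qquad
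 \tau=\begin{cases}\lfloor1/(\eps m)\rfloor&\text{if }\eps\leq1/m,\\ \lfloor1/\eps\rfloor/m&\text{otherwise.}\end{cases}
\]
In both cases,
\begin{equation}\label{eq:tau}
 \frac1{2\eps m}\leq\tau\leq\frac{\lfloor1/\eps\rfloor}{m}.
\end{equation}
Hence $w^x\in[0,1/\eps]^N$. By~\eqref{eq:Lambda}, $w^x$ is an integer vector whenever $\eps\leq1/\Lambda$.

\subsection{The Queries}

For a non-root block $B$ and a check $a=(j,b,l)$, the \emph{readout} of $a$ from the parent is
\[
 \rho_{B,a}(x)=\sum_{f\in[R]}H_{f,(\iota(B),l)}\;x_{B^\uparrow,(j,b,f)} .
\]

\begin{definition}\label{def:consistent}
An assignment $y$ of symbols in $\{-1,0,1\}$ to the cells on a root-to-leaf path is \emph{consistent} if the following hold.
\begin{enumerate}
\item[(C1)] In every block on the path, the set of cells where $y$ is zero is scattered.
\item[(C2)] For every non-root block $B$ on the path and every check $a$ with $\chi_a(y_B)\neq0$,
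\[
 \sigma_{B,a}\,\chi_a(y_B)\,\rho_{B,a}(y)\geq r\lambda^3/4 .
\]
\end{enumerate}
A record is consistent if its restriction to every root-to-leaf path is consistent.
\end{definition}

There is one query for each leaf cell $e\in\cC_L$. Let $S_e$ be the set of weight coordinates of the cells on the path from the root to the block of $e$. For an assignment $y$ on this path, let $A(y)=\{(f,y_f):y_f\neq0\}\subseteq S_e$. Define
\[
 \cA_e=\{A(y):y\text{ is consistent and }y_e=1\},\qquad F_e(w)=\min_{A\in\cA_e}w(A).
\]
Lemma~\ref{lem:complete} will show that $\cA_e$ is nonempty. There are $n^2\leq h^2$ queries. They are $h$-local because $|S_e|=2(L+1)n\leq h$, and they do not depend on $\eps$, $\delta$ or $\gamma$.

Two assignments $x,y$ \emph{conflict} at a cell $f$ if $x_fy_f=-1$. By the definition of $w^x$,
\begin{equation}\label{eq:conflicts}
 w^x(A(y))=\tau\cdot\bigl|\{f:\text{$x$ and $y$ conflict at $f$}\}\bigr| .
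\end{equation}

\section{Privacy Analysis}\label{sec:privacy}

In this section, $\cM$ is an $(\eps,\delta)$-DP mechanism with a finite output set, where $0<\eps\leq1$ and $\delta\leq\eps/\Lambda$. If $\eps\leq1/\Lambda$, it need only be defined on integer vectors. We first show that erasing a typical cell has a very small effect on its output. We then pass from erasures to flips, one level at a time.

\subsection{The Cost of Erasing a Cell}

For a record $x$, let $M(x)$ be the output distribution of the following experiment: hide each cell independently with probability $p$, and run $\cM$ on the resulting weight vector. Let $x^{e\to0}$ be $x$ with the symbol of $e$ replaced by zero. Put
\[
 \eta=4\lambda^{-14L-2}.
\]

\begin{lemma}\label{lem:erase}
For every record $x$ and every level $i$,
\[
 \sum_{e\in\cC_i}\hd^2\bigl(M(x),M(x^{e\to0})\bigr)\leq\eta N_i .
\]
\end{lemma}

\begin{proof}
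Partition $\cC_i$ into sets of $m$ cells. By~\eqref{eq:hellinger-tv}, it suffices to prove that each such set $U$ satisfies
\[
 \sum_{e\in U}\norm{M(x)-M(x^{e\to0})}_1\leq\eta m .
\]
By convexity, we may condition on which cells outside $U$ are hidden. Let $\zeta\in\{0,1\}^U$ indicate the hidden cells of $U$, and let $P_\zeta$ be the output distribution given $\zeta$. Under this conditioning, the two distributions to be compared are $\E P_\zeta$ and $\E[P_\zeta\mid\zeta_e=1]$.

The weight vectors for $\zeta$ and for the all-zero pattern differ by at most $m\tau\leq\lfloor1/\eps\rfloor$ in $\ell_1$. So they are joined by at most $1/\eps$ neighboring steps, which can be taken through integer vectors if $\tau$ is an integer. Let $\phi_o(\zeta)=\min\{P_\zeta(o),3P_0(o)\}$. Applying Lemma~\ref{lem:group} to the event $\{o:P_\zeta(o)>3P_0(o)\}$ gives
\begin{equation}\label{eq:truncation}
 \sum_o\bigl|P_\zeta(o)-\phi_o(\zeta)\bigr|\leq3\delta/\eps\qquad\text{for every }\zeta.
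\end{equation}

The functions $(\zeta_e-p)/\sqrt{p(1-p)}$, for $e\in U$, are orthonormal. The inner product of $\phi_o$ with the function indexed by $e$ is $\sqrt{p/(1-p)}\,\bigl(\E[\phi_o\mid\zeta_e=1]-\E\phi_o\bigr)$. Bessel's inequality therefore yields
\[
 \sum_{e\in U}\bigl(\E[\phi_o\mid\zeta_e=1]-\E\phi_o\bigr)^2\leq\frac{\E\phi_o^2}{p}\leq\frac{9P_0(o)^2}{p}.
\]
By Cauchy--Schwarz, the sum of the absolute values of these differences is at most $3P_0(o)\sqrt{m/p}$. Summing over $o$ and using~\eqref{eq:truncation}, we get
\[
 \sum_{e\in U}\norm{\E[P_\zeta\mid\zeta_e=1]-\E P_\zeta}_1\leq m\left(\frac3{\sqrt{mp}}+\frac{6\delta}{\eps}\right).
\]
Finally, $\sqrt{mp}=\lambda^{14L+2}$ and $6\delta/\eps\leq6/m\leq\lambda^{-14L-2}$, so the right side is at most $\eta m$.
\end{proof}

\subsection{The Cost of Flipping a Cell}

Let $c\in\{\pm1\}^{\cC_i}$, and let $z$ be an arbitrary assignment of symbols to the levels $i+1,\ldots,L$. Run the iterations $i,i-1,\ldots,0$ of the loop in Algorithm~\ref{alg:encode}, starting from the signs $c$. Together with $z$, this produces a record $X$ to which the hiding step has not yet been applied. Define the distribution
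\[
 K_i(c;z)=\E\,M(X).
\]
For $i=L$ the assignment $z$ is empty, and $K_L(c)$ is the output distribution of $\cM$ on the weight vector of $\mathsf{Encode}(c)$.

\begin{lemma}[Average Leakage]\label{lem:flip}
Let $I_i=24\eta\lambda^{14i}$. For every level $i$, every $z$ and every $\mu\in[-\frac12,\frac12]^{\cC_i}$,
\[
 \E_{c\sim\mu}\sum_{e\in\cC_i}\hd^2\bigl(K_i(c;z),K_i(c^e;z)\bigr)\leq N_iI_i .
\]
\end{lemma}

\begin{proof}
We use induction on $i$, and treat the case $i=0$ along the way. Fix $z$. Let $E\subseteq\cC_i$ be the set of loose cells, and let $v$ and $x$ be the values and symbols that the loop assigns at level $i$. The distribution of the symbols at levels $0,\ldots,i-1$ depends on level $i$ only through $v$.

For $e\in\cC_i$ and $u\in[-1,1]$, we consider two conditional versions of $K_i(c;z)$. Let $P_e(c)$ be the output distribution given $e\notin E$. Let $P_e(c,u)$ be the output distribution given $e\in E$ and $v_e=u$. The latter does not depend on $c_e$. Since
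\[
 K_i(c;z)=(1-p)P_e(c)+p\,\E_uP_e(c,u),
\]
joint convexity gives $\hd^2(K_i(c;z),K_i(c^e;z))\leq\hd^2(P_e(c),P_e(c^e))$. Define
\[
 \psi_e(c)=\hd^2\bigl(P_e(c),P_e(c,c_e)\bigr),\qquad
 \xi_e(c)=\hd^2\bigl(P_e(c,1),P_e(c,-1)\bigr).
\]
The triangle inequality along $P_e(c)$, $P_e(c,c_e)$, $P_e(c,-c_e)$, $P_e(c^e)$ yields
\begin{equation}\label{eq:three-steps}
 \hd^2\bigl(K_i(c;z),K_i(c^e;z)\bigr)\leq3\bigl(\psi_e(c)+\xi_e(c)+\psi_e(c^e)\bigr).
\end{equation}

\par\smallskip\noindent\textit{Making a cell loose.}
The experiments that define $P_e(c)$ and $P_e(c,c_e)$ can be coupled to have the same vector $v$. Their records are then $X$ and $X^{e\to0}$. By joint convexity and $\Prb[e\notin E]\geq1/2$,
\[
 \psi_e(c)\leq\E\left[\hd^2\bigl(M(X),M(X^{e\to0})\bigr)\,\middle|\,e\notin E\right]
 \leq2\,\E\,\hd^2\bigl(M(X),M(X^{e\to0})\bigr).
\]
Lemma~\ref{lem:erase} now gives $\sum_e\psi_e(c)\leq2\eta N_i$ for every $c$. Since $|\mu_e|\leq1/2$, the probabilities of $c$ and $c^e$ under $\mu$ differ by a factor of at most $3$. Hence
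\begin{equation}\label{eq:loosen}
 \E_{c\sim\mu}\sum_{e\in\cC_i}\bigl(\psi_e(c)+\psi_e(c^e)\bigr)\leq8\eta N_i .
\end{equation}
If $i=0$, the vector $v$ is never used, so $\xi_e(c)=0$. In this case \eqref{eq:three-steps} and~\eqref{eq:loosen} prove the lemma. From now on, let $i\geq1$.

\par\smallskip\noindent\textit{Sliding one loose cell.}
Fix $c$. For each value of $x$, apply Lemma~\ref{lem:fisher} to the distributions $K_{i-1}(\,\cdot\,;(x,z))$. Write $G^x_\nu$ and $J^x(\nu)$ for the resulting mixture and Fisher matrix at the mean vector $\nu$. Part~(a) of that lemma and the induction hypothesis give
\begin{equation}\label{eq:trace}
 \tr J^x(\nu)\leq2N_{i-1}I_{i-1}\qquad\text{for all $x$ and all }\nu\in[-\tfrac12,\tfrac12]^{\cC_{i-1}}.
\end{equation}
Given $E$ and $v$, the output distribution is $G^x_{\Phi_i(v)}$, and $x$ is determined by $c$ and $E$.

Condition on $E\ni e$ and on all coordinates of $v$ except $v_e$. Then $v_e$ is uniform in $[-1,1]$, and we apply Lemma~\ref{lem:fisher}(b) to the curve $v_e\mapsto\Phi_i(v)$. Removing the conditioning on the other cells by joint convexity, we obtain
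\begin{equation}\label{eq:slide}
 \xi_e(c)\leq\E\left[\partial_e\Phi_i(v)^\top J^x(\Phi_i(v))\,\partial_e\Phi_i(v)\,\middle|\,e\in E\right].
\end{equation}

\par\smallskip\noindent\textit{Summing over all cells.}
The matrix $J=J^x(\Phi_i(v))$ in~\eqref{eq:slide} is the same function of $(E,v)$ for every $e$. Let $W$ be the matrix with columns $\partial_e\Phi_i(v)$ for $e\in E$. Since $\Prb[e\in E]=p$ and $J$ is positive semidefinite, \eqref{eq:trace} and~\eqref{eq:slide} imply
\begin{equation}\label{eq:sum-slides}
 \sum_{e\in\cC_i}\xi_e(c)\leq\frac1p\,\E\tr(W^\top JW)\leq\frac{2N_{i-1}I_{i-1}}{p}\,\E\norm W^2 .
\end{equation}

Let $\kappa$ be the largest number of loose cells in any check of any block at level $i$. By~\eqref{eq:Phi} and the chain rule, $W=W_3W_2W_1$, with the following factors.
\begin{itemize}
\item $W_1$ contains the derivatives of the check values with respect to the loose cells. Its entries lie in $[-1,1]$, with at most $D$ nonzero entries per column and at most $\kappa$ per row. Thus $\norm{W_1}^2\leq D\kappa$.
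\item $W_2$ is block diagonal, with one block for each bucket at level $i-1$. Each block equals $\theta H$ up to the signs of its columns. Thus $\norm{W_2}^2=\theta^2R=\lambda^2$.
\item $W_3$ is diagonal and contains derivatives of $\sat$. Thus $\norm{W_3}\leq1$.
\end{itemize}
Level $i$ has at most $n$ blocks, and $\kappa\leq n$ always. By Lemma~\ref{lem:checks}(b) and (S2), $\E\kappa\leq\lambda^2+n\cdot n\cdot n^{-4}\leq2\lambda^2$. Therefore $\E\norm W^2\leq2\lambda^6$. Moreover, $N_{i-1}/p=\lambda^7N_i$, so~\eqref{eq:sum-slides} is at most $4\lambda^{13}N_iI_{i-1}$.

Together with \eqref{eq:three-steps} and~\eqref{eq:loosen}, this bounds the left side in the lemma by
\[
 N_i\bigl(24\eta+12\lambda^{13}I_{i-1}\bigr)\leq13\lambda^{13}N_iI_{i-1}\leq N_iI_i. \qedhere
\]
\end{proof}

At the leaves we have $I_L=96/\lambda^2$, which tends to zero. So a private mechanism cannot guess all the secrets noticeably better than by chance.

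\begin{lemma}\label{lem:no-guess}
Suppose that $\cM$ outputs a vector $\widehat c\in\{\pm1\}^{\cC_L}$. Let $c$ be uniform in $\{\pm1\}^{\cC_L}$, let $x=\mathsf{Encode}(c)$, and let $\widehat c=\cM(w^x)$. Then some $e\in\cC_L$ satisfies $\Prb[\widehat c_e=c_e]\leq\frac12+\frac5\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flip} with $i=L$ and $\mu=0$, some $e$ has $\E_c\,\hd^2(K_L(c),K_L(c^e))\leq96/\lambda^2$. By~\eqref{eq:hellinger-tv} and Jensen's inequality, the expected total variation distance between $K_L(c)$ and $K_L(c^e)$ is at most $10/\lambda$. A test between two equally likely distributions at total variation distance $t$ succeeds with probability at most $(1+t)/2$. Apply this for each value of the signs other than $c_e$, and take the average.
\end{proof}

\section{Utility Analysis}\label{sec:utility}

We now show that accurate answers reveal the secrets. First we check that the encoder almost always produces a consistent record. Then we show that consistent assignments that conflict at a leaf cell conflict at many cells.

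\subsection{Consistency of the Encoding}

\begin{lemma}\label{lem:complete}
There is a choice of the signs $\sigma_{B,a}$ such that, for uniformly random $c$, the record $x=\mathsf{Encode}(c)$ is consistent with probability at least $0.99$. For this choice and every $e\in\cC_L$,
\begin{equation}\label{eq:good-record}
 \Prb[x\text{ is consistent and }x_e=c_e]\geq0.98,
\end{equation}
and the family $\cA_e$ is nonempty.
\end{lemma}

\begin{proof}
Choose the signs $\sigma_{B,a}$ independently and uniformly. We exclude three bad events.

\par\smallskip\noindent\textit{A zero set is not scattered.}
A cell has symbol zero exactly when it is loose or hidden. This happens independently for different cells, with probability at most $2p$. By Lemma~\ref{lem:checks}(b), condition (C1) fails in some block with probability at most $2n\cdot n^{-4}$.

\par\smallskip\noindent\textit{A mean saturates.}
The values $v$ at level $i$ depend on the signs $\sigma_{B,a}$ only for blocks $B$ at levels greater than $i$. Given these values, the argument of $\sat$ in~\eqref{eq:Phi} is a sum of $r^2$ independent mean-zero terms, each of absolute value at most $\theta$. By Hoeffding's inequality, it leaves $[-\frac14,\frac14]$ with probability at most
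\[
 2\exp\left(-\frac1{32r^2\theta^2}\right)=2\exp(-\lambda^2/32).
\]

\par\smallskip\noindent\textit{A readout deviates.}
Condition on all signs $\sigma_{B,a}$ and on the values $v$ at level $i$. The final symbols $x_f$, for $f\in\cC_{i-1}$, are then independent, lie in $[-1,1]$, and have means $(1-p)^2\Phi_i(v)_f$. By Hoeffding's inequality, a readout $\rho_{B,a}(x)$ for a block $B$ at level $i$ differs from its conditional mean by more than $\theta R/4$ with probability at most
\[
 2\exp(-\theta^2R/32)=2\exp(-\lambda^2/32).
\]

There are at most $2n^2$ means and at most $2n^2$ readouts, and $\lambda\geq\log n$. So with probability at least $0.99$, none of the bad events occurs. Assume this, and let $a$ be a check of a non-root block $B$ with $\chi_a(x_B)\neq0$. No cell of $Q_a$ is loose or hidden, so $\chi_a(x_B)=\chi_a(v_B)\in\{\pm1\}$. Since no mean saturates and $H^\top H=RI$, the conditional mean of $\rho_{B,a}(x)$ equals $(1-p)^2\theta R\,\sigma_{B,a}\chi_a(v_B)$. Consequently,
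\[
 \sigma_{B,a}\,\chi_a(x_B)\,\rho_{B,a}(x)\geq(1-p)^2\theta R-\frac{\theta R}4\geq\frac{\theta R}{4}=\frac{r\lambda^3}4,
\]
which is (C2).

By averaging, some fixed choice of signs gives a consistent record with probability at least $0.99$. Since $\Prb[x_e\neq c_e]\leq2p\leq0.01$, we obtain~\eqref{eq:good-record}. In particular, with positive probability $x$ is consistent and $x_e=1$, so $\cA_e\neq\varnothing$.
\end{proof}

From now on, the signs $\sigma_{B,a}$ are those of Lemma~\ref{lem:complete}.

\subsection{Growth of Conflicts}

\begin{lemma}\label{lem:growth}
Let $x$ and $y$ be consistent assignments on the same root-to-leaf path. If they conflict at some cell of the leaf block, then they conflict at more than $\Delta$ cells.
\end{lemma}

\begin{proof}
Let $B$ be a non-root block on the path, and let $T\subseteq[n]$ be its set of conflicts. We claim that if $1\leq|T|\leq\Delta$, then $B^\uparrow$ has at least $r|T|$ conflicts.

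Call a pair $(j,e)\in[D]\times T$ \emph{useful} if it has the property in Lemma~\ref{lem:checks}(a) and the check $a=(j,\pi_j(e))$ contains no zero of $x_B$ or of $y_B$. The cell $e$ itself is nonzero in both assignments. By (S1), the zeros of each assignment rule out at most $D|T|/4$ pairs. So there are at least $D|T|/4\geq|T|$ useful pairs. Their buckets $(j,b_j(e))$ are distinct.

For a useful pair, $e$ is the only conflict in $Q_a$, and the two assignments agree and are nonzero on the rest of $Q_a$. Thus $\chi_a(x_B)=-\chi_a(y_B)\neq0$, and (C2) gives
\[
 |\rho_{B,a}(x)-\rho_{B,a}(y)|\geq r\lambda^3/2 .
\]
Consider the cells of the bucket $(j,b_j(e))$ of $B^\uparrow$. A conflict contributes at most $2$ to this difference. A cell where one of the assignments is zero contributes at most $1$, and by (S3) there are at most $r\lambda^3/4$ such cells. All other cells contribute nothing. Hence the bucket contains at least $r\lambda^3/8\geq r$ conflicts. Summing over the useful pairs proves the claim.

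If every block on the path had at most $\Delta$ conflicts, then $L$ applications of the claim would give at least $r^L=n>\Delta$ conflicts at the root, a contradiction.
\end{proof}

We can now combine Lemmas~\ref{lem:no-guess}, \ref{lem:complete} and~\ref{lem:growth}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the workload $(F_e)_{e\in\cC_L}$, and let $x$ be a consistent record. If $x_e=1$, then the restriction of $x$ to the path of $e$ is feasible and has no conflict with $x$. If $x_e=-1$, then every feasible assignment conflicts with $x$ at $e$. By~\eqref{eq:conflicts} and Lemma~\ref{lem:growth},
\begin{equation}\label{eq:gap}
 F_e(w^x)=0\ \text{ if }x_e=1,\qquad F_e(w^x)\geq\tau\Delta\ \text{ if }x_e=-1 .
\end{equation}

Suppose that an $(\eps,\delta)$-DP mechanism is $(\gamma,\alpha)$-accurate with $\alpha<(1-\gamma)\tau\Delta/2$. Let $\cM$ run it and output the vector $\widehat c$, where $\widehat c_e=1$ if $\widehat F_e\leq\alpha$ and $\widehat c_e=-1$ otherwise. By post-processing, $\cM$ is $(\eps,\delta)$-DP, and its output set is finite.

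Let $c$ be uniform and $x=\mathsf{Encode}(c)$, and fix $e\in\cC_L$. Assume that $x$ is consistent, that $x_e=c_e$, and that $\widehat F_e$ satisfies~\eqref{eq:accuracy}. If $c_e=1$, then~\eqref{eq:gap} gives $\widehat F_e\leq\alpha$. If $c_e=-1$, it gives $\widehat F_e\geq(1-\gamma)\tau\Delta-\alpha>\alpha$. In both cases $\widehat c_e=c_e$. The accuracy guarantee holds conditionally on each $x$, so~\eqref{eq:good-record} implies
\[
 \Prb[\widehat c_e=c_e]\geq0.98\cdot\tfrac23>0.65\qquad\text{for every }e\in\cC_L .
\]
For large $h$, this contradicts Lemma~\ref{lem:no-guess}. Therefore, by \eqref{eq:tau} and~\eqref{eq:Lambda},
\[
 \alpha\geq\frac{(1-\gamma)\tau\Delta}2\geq\frac{(1-\gamma)\Delta}{4\eps m}\geq(1-\gamma)\frac h{\Lambda\eps}.
\]
If $\eps\leq1/\Lambda$, the argument evaluates the mechanism only on integer vectors. This proves the last assertion of the theorem.
\end{proof}

\section{AI Disclosure}
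This paper, including its proofs, was written by an AI system. The proofs have not been formally verified.

\appendix

\section{Existence of the Checks}\label{app:checks}

\begin{proof}[Proof of Lemma~\ref{lem:checks}]
Choose all values $\pi_j(e)$ independently and uniformly from $[g]\times[r]$. We show that each property holds with probability $1-o(1)$.

For (a), fix $T$ with $|T|=t$, where $1\leq t\leq\Delta$. Reveal the $Dt$ values $b_j(e)$, for $(j,e)\in[D]\times T$, one at a time. Call a value a \emph{repeat} if it has already appeared for the same $j$. Whatever has been revealed, the next value is a repeat with probability at most $t/g\leq1/\lambda$. So the probability of at least $Dt/8$ repeats is at most
\[
 2^{Dt}\lambda^{-Dt/8}\leq\exp(-\lambda^2t).
\]
A value that occurs $s\geq2$ times for the same $j$ accounts for $s-1\geq s/2$ repeats. Hence, if there are fewer than $Dt/8$ repeats, at most $Dt/4$ pairs violate the condition in (a). A union bound over $T$ gives failure probability at most $\sum_{t\geq1}n^t\exp(-\lambda^2t)=o(1)$.

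For (b), every subset of a scattered set is scattered, so we may assume that each element belongs to $Z$ with probability exactly $2p$. By the Chernoff bound,
\[
 \Prb[|Z|>4pn]\leq\exp(-2pn/3)\leq\exp(-\lambda^2).
\]
Put $t=r\lambda^3/8$. A given bucket contains at least $t$ elements of $Z$ with probability at most
\[
 \binom Rt(2p)^t\leq\left(\frac{6pR}{t}\right)^t=\left(\frac{48}{\lambda^6}\right)^t\leq\exp(-\lambda^2).
\]
Now fix $Z$ with $|Z|\leq4pn$, so that $|Z|/(gr)\leq4/\lambda$, and use the randomness of the $\pi_j$. For a given cell $e$, the events that its $j$-th check meets $Z\setminus\{e\}$ are independent over $j$, and each has probability at most $4/\lambda$. So (S1) fails at $e$ with probability at most $2^D(4/\lambda)^{D/4}\leq\exp(-\lambda^2)$. A given check violates (S2) with probability at most $(4/\lambda)^{\lambda^2}\leq\exp(-\lambda^2)$.

There are at most $n$ cells, $n$ checks and $n$ buckets. Over the joint choice of $Z$ and the $\pi_j$, the set $Z$ therefore fails to be scattered with probability at most $4n\exp(-\lambda^2)\leq n^{-5}$. By Markov's inequality, the functions $\pi_j$ violate (b) with probability at most $1/n$.
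\end{proof}

\section{Applications}\label{app:applications}

\subsection{Steiner-Tree Values}

\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
We express each family $\cA_e$ by a formula, and then use the standard reduction from satisfiability to Steiner tree.

\par\smallskip\noindent\textit{The formulas.}
A set $A\subseteq S_e$ belongs to $\cA_e$ exactly when it contains $(e,1)$, contains at most one coordinate of each cell, and describes a consistent assignment. In each block, the check values and conditions (S1)--(S3) can be computed with $O(Dn)$ operations on $O(\log n)$-bit integers. The $Dgr$ readouts take $O(DgrR)=O(rn)$ operations. Thus $\cA_e$ is recognized by a Boolean circuit of size $(L+1)rn\polylog h=h^{1+o(1)}$.

Introducing one variable per gate gives a CNF formula $\varphi_e$ of size $h^{1+o(1)}$. Its variables are $z_i$, for $i\in S_e$, together with auxiliary variables used by no other formula. A set belongs to $\cA_e$ if and only if its indicator vector extends to a satisfying assignment. Add to $\varphi_e$ the clause $(z\vee\neg z)$ for each of its variables $z$. Let $a_e$ and $b_e$ be the resulting numbers of variables and clauses. Given $t$, we can choose $h=t^{1-o(1)}$, with $h\leq t$, such that $a_e+b_e\leq t$ for all $e$.

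\par\smallskip\noindent\textit{The graph.}
There is a root, a vertex for every literal, and a vertex for every clause of every formula. Each literal is joined to the root by a \emph{light} edge, and each clause is joined to its literals by \emph{heavy} edges. The terminal set $T_e$ consists of the root and the clauses of $\varphi_e$.

Let $\beta=h/\eps+1$ and $\beta'=(t+1)\beta$. Given $w\in\R_{\geq0}^N$, give weight $\beta+w_i$ to the light edge of the positive literal $z_i$. Give weight $\beta$ to all other light edges, and weight $\beta'$ to all heavy edges. This map from $w$ to edge weights preserves $\ell_1$ distances.

\par\smallskip\noindent\textit{The optimal trees.}
Let $w\in[0,1/\eps]^N$. A satisfying assignment of $\varphi_e$, corresponding to $A\in\cA_e$, gives a Steiner tree for $T_e$: join the true literals to the root, and join each clause to one true literal. Since $w(A)\leq h/\eps<\beta$, this tree has weight
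\begin{equation}\label{eq:steiner}
 b_e\beta'+a_e\beta+w(A)<b_e\beta'+(a_e+1)\beta\leq(b_e+1)\beta' .
\end{equation}
Conversely, consider an optimal tree. By~\eqref{eq:steiner}, it has at most $b_e$ heavy edges. Each of the $b_e$ terminal clauses needs a heavy edge, and no edge joins two clauses. So these clauses are leaves, and no other clause occurs in the tree. Deleting them leaves a star at the root whose literals meet every clause of $\varphi_e$. In particular, the star contains a literal of each variable of $\varphi_e$. By~\eqref{eq:steiner}, it contains at most $a_e$ literals, so it is a satisfying assignment.

Thus every optimal tree has $a_e+b_e\leq t$ edges and weight $b_e\beta'+a_e\beta+F_e(w)$. Subtracting the public offsets turns a mechanism for these Steiner-tree values into an $(\eps,\delta)$-DP mechanism for the queries $F_e$ that is $(0,\alpha)$-accurate on $[0,1/\eps]^N$. Since $\delta\leq\eps/t\leq\eps/\Lambda$, Theorem~\ref{thm:main} gives $\alpha\geq h/(\Lambda\eps)=t^{1-o(1)}/\eps$.
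\end{proof}

\subsection{Maxima of Counting Queries}

\begin{proof}[Proof of Corollary~\ref{cor:xos}]
For each $e\in\cC_L$, take the two queries
\[
 w(S_e)\qquad\text{and}\qquad\max_{A\in\cA_e}w(S_e\setminus A)=w(S_e)-F_e(w).
\]
Both are $h$-local, and both are at most $h/\eps$ on $[0,1/\eps]^N$. If both estimates satisfy~\eqref{eq:accuracy}, their difference estimates $F_e(w)$ within $2\gamma h/\eps+2\alpha\leq h/(2\Lambda\eps)+2\alpha$. By Theorem~\ref{thm:main} with no relative error, this quantity is at least $h/(\Lambda\eps)$. Hence $\alpha\geq h/(4\Lambda\eps)$.
\end{proof}

\section{Upper Bounds for Local Queries}\label{app:upper}

For completeness, we record the standard upper bounds against which Theorem~\ref{thm:main} and Corollary~\ref{cor:steiner} are measured.

\begin{proposition}\label{prop:upper}
Let $0<\eps\leq1$ and $0<\delta<1/2$. Any $k$ queries that are $h$-local can be answered $(0,\alpha)$-accurately on all inputs
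\begin{enumerate}
\item[(a)] under $(\eps,0)$-DP, with $\alpha=3h/\eps$;
\item[(b)] under $(\eps,0)$-DP, with $\alpha=\sqrt{6h}/\eps$, if they are counting queries; and
\item[(c)] under $(\eps,\delta)$-DP, with $\alpha=O(\sqrt{k\log(1/\delta)}/\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding independent Laplace noise of scale $1/\eps$ to every coordinate is $(\eps,0)$-DP~\cite{DMNS06}. For (a), replace negative noisy weights by zero and evaluate the queries. Each query has expected absolute error at most $h/\eps$, and Markov's inequality applies. For (b), evaluate the queries on the noisy weights without this replacement. The error has mean zero and variance at most $2h/\eps^2$, and Chebyshev's inequality applies. For (c), the vector of answers has $\ell_2$-sensitivity at most $\sqrt k$, so the Gaussian mechanism~\cite{DR14} applies.
\end{proof}

In the setting of Corollary~\ref{cor:steiner}, the graph has size polynomial in $t$. With probability at least $2/3$, all Laplace noise terms on its edges are therefore $O(\log t/\eps)$ in absolute value. Minimizing the noisy weight over Steiner trees with at most $t$ edges then has error $O(t\log t/\eps)$ on the inputs in the corollary. If the optimal trees are public, their weights are $t$-local counting queries, and part~(b) gives error $O(\sqrt t/\eps)$.

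\end{document}
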